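\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{geodesic_thm}{Random Geodesic Theorem~\ref{thm:geodesic}}
\newtheorem*{walk_thm}{Random Walk Theorem~\ref{thm:walk}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\renewcommand\Pr{{\mathbf P}}
\newcommand\Ex{{\mathbf E}}
\newcommand\id{\textnormal{id}}
\newcommand\cl{\textnormal{cl}}
\newcommand\scl{\textnormal{scl}}
\newcommand\length{\textnormal{length}}
\newcommand\cost{\textnormal{cost}}
\newcommand\Stab{\textnormal{Stab}}
\newcommand\Out{\textnormal{Out}}

\begin{document}

\title{A short proof of the compression of scl}
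\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Maher proved that a random homologically trivial element of length $n$ has stable
commutator length of order $n/\log n$, both for random geodesics in hyperbolic groups and for
random walks on groups acting nondegenerately on hyperbolic spaces. We give a short proof which
treats the two cases together and uses no boundary measures, ergodic theorems or local limit
theorems. The upper bound comes from a second moment estimate and from inverting half of the word.
The lower bound comes from a weighted counting quasimorphism and a union bound.

In both cases the probability of failure is $O(e^{-\sqrt n})$. The argument also applies to
actions with a WPD element, and therefore to $\Out(F_r)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a short and elementary proof of the main theorem of Calegari--Maher
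\cite{CM}: in the presence of negative curvature, the {\em stable commutator length} ($\scl$) of a
random element of length $n$ lies between two constant multiples of $n/\log n$. They call this
{\em compression}. The theorem has two halves, one for {\em random geodesics} and one for
{\em random walks}, which are proved in \cite{CM} by largely separate arguments. We prove both at
once.

\subsection{The scale $n/\log n$}

In a random word of length $n$, subwords much shorter than $\log n$ occur about as often as their
inverses, and can be cancelled at the price of one commutator per pair. The inverse of a subword
much longer than $\log n$ typically does not occur at all, and a counting quasimorphism detects
this. For free groups Calegari--Walker \cite{CW} made this picture precise enough to find the
sharp constant. It is also the plan of \cite{CM} (see the survey \cite{Cal_ergodic}), and we keep
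it. What changes is the way each step is carried out.

\subsection{Inverting half of a word}

Geodesics in a hyperbolic group are generated by a finite automaton, which may have several large
components and need not respect inversion. So it is not clear that subwords and their inverses are
equally frequent. In \cite{CM} this is resolved with a Chernoff estimate in each component and a
comparison of components, after Calegari--Fujiwara \cite{CF}, which rests on the ergodicity of the
Patterson--Sullivan measure.

We never compare two components, or a subword with its inverse. A second moment calculation shows
that the two halves $u,v$ of a random geodesic contain nearly the same short blocks, so that
$uv^{-1}$ is cheap to write in terms of commutators. Up to a bounded correction, replacing $v$ by
$v^{-1}$ is a bounded-to-one map of the sphere to itself. Hence $uv$ is usually cheap as well.

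\subsection{Paying for backtracking}

A random walk is not a quasigeodesic. For the lower bound, \cite{CM} takes subsegments of the
geodesic joining the ends of the walk and transfers them back to the walk, by means of proximal
points, unfolded walks and relative matchings.

We count pieces of the walk itself, and give each piece a weight large enough to pay for the
average backtracking between pieces. A piece consists of four consecutive blocks. If it appears
backwards along the geodesic, then either its last two blocks appear along the past of the walk or
its first two appear along the future. In each case the two blocks are independent of what they
are compared with, and a union bound finishes the argument. The same proof works for random
geodesics.

\subsection{Earlier ideas}

Besides the plan above, we take from \cite{CM} the use of acylindricity and decay of shadows to
rule out matches, the idea of cutting a match in half to gain independence, and the observation
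that conditioning on $[G,G]$ costs only a polynomial factor. Related matching estimates appear in
\cite{Maher_Sisto, MT_WPD}. Weighted counting quasimorphisms are due to Epstein--Fujiwara
\cite{EF} and Fujiwara \cite{Fujiwara}, following Brooks \cite{Brooks}, and
Lemma~\ref{lem:counting} is their argument. The splicing in Lemma~\ref{lem:splice} is taken from
Gou\"ezel \cite{Gouezel}. Controlling a walk through the Gromov products between its blocks is
familiar from Mathieu--Sisto \cite{Mathieu_Sisto}, and bi-invariant word metrics are studied in
\cite{BGKM}. We have not seen the inversion argument or the four-block argument elsewhere.

\subsection{Summary of results}

In \S~\ref{sec:scl} we prove the deterministic facts that we need about commutators and
quasimorphisms. In \S~\ref{sec:words} we describe the two kinds of random word and their common
properties. The upper bound is proved in \S~\ref{sec:upper} and the lower bound in
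\S~\ref{sec:lower}. They are combined in \S~\ref{sec:main}, first for geodesics:

\begin{geodesic_thm}
For a nonelementary hyperbolic group $G$ with finite generating set $S$ there are positive
constants $C_1,C_2,C_3$ with the following property. If $g$ is chosen uniformly among the elements
of $[G,G]$ whose word length is within $C_1$ of $n$, then
$$\Pr\bigl(C_2n/\log n\le \scl(g)\le \cl(g)\le C_3n/\log n\bigr)=1-O(e^{-\sqrt n}).$$
\end{geodesic_thm}

For walks we assume that the triple $(G,\mu,Y)$ of group, step distribution and hyperbolic space
is {\em weakly nondegenerate} (Definition~\ref{def:nondegenerate}). Every triple which is
nondegenerate in the sense of \cite{CM} has this property.

\begin{walk_thm}
Suppose $(G,\mu,Y)$ is weakly nondegenerate, and let $g$ be the position of the walk after $n$
steps. There is $c>0$ such that, with probability $1-O(e^{-cn/\log n})$, some homogeneous
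quasimorphism $\phi$ on $G$ satisfies
\begin{enumerate}
\item $\phi(g)\ge cn/\log n$;
\item $D(\phi)\le 1$;
\item $|\phi(h)|\le d(q,hq)/\log n$ for all $h\in G$ and $q\in Y$.
\end{enumerate}
There is also $C>1$ such that, for $n$ even and $g$ conditioned to lie in $[G,G]$,
$$\Pr\bigl(C^{-1}n/\log n\le \scl(g)\le \cl(g)\le Cn/\log n\bigr)=1-O(e^{-\sqrt n}).$$
\end{walk_thm}

These contain the Hyperbolic Geodesic Theorem and the Hyperbolic Lower Bound Theorem of \cite{CM}.
In the second, the error probability in \cite{CM} is an arbitrary negative power of $n$. Our weaker
hypothesis covers actions with a WPD element (Corollary~\ref{cor:wpd}), which answers a question
raised there. We do not revisit the other results of \cite{CM}, such as the sharp constant in the
universal upper bound, which comes from \cite{CW}.

Apart from textbook material, the two theorems rely on three standard facts about hyperbolic
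groups, stated in Theorem~\ref{thm:standard}. No result of \cite{CM} is used.

\section{Stable commutator length}\label{sec:scl}

Throughout, $G$ is a group with a finite symmetric generating set $S$, with $|S|\ge2$, and $|g|$
is word length. The letters $C,c$ denote positive constants which may change from line to line.
They, and the constants in $O(\cdot)$, may depend on the group, the generators, the measure and
the action, but not on $n$. We always take $n$ to be large.

\subsection{A bi-invariant metric}

For $g\in[G,G]$, the number $\cl(g)$ is the length of a shortest expression for $g$ as a product
of commutators, and $\scl(g)=\lim_j\cl(g^j)/j\le\cl(g)$. It is convenient to have a substitute for
$\cl$ which is defined on all of $G$.

\begin{definition}
Let $\|g\|$ be the word length of $g$ with respect to the set of all commutators and all
conjugates of elements of $S$. Put $\Delta(g,h)=\|gh^{-1}\|$.
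\end{definition}

This generating set is symmetric and invariant under conjugation, so $\Delta$ is a bi-invariant
metric. Also $\|g\|\le|g|$ and $\Delta(xy,yx)\le1$. Thus replacing a factor $x$ of a product by
$x'$ moves the product a distance $\Delta(x,x')$, and carrying a factor to another position moves
it a distance at most $1$.

\begin{lemma}\label{lem:rearrange}
Let $x_1,\dots,x_k,y_1,\dots,y_k$ be words of length $m$ in $S$. For each word $\sigma$ of length
$m$ put $Z_\sigma=\#\{i:x_i=\sigma\}-\#\{i:y_i=\sigma\}$. Then
$$\Delta(x_1\cdots x_k,\;y_1\cdots y_k)\le k+m\sum_\sigma|Z_\sigma|.$$
\end{lemma}
\begin{proof}
At a cost of at most $k$, reorder the $x_i$ so that they agree with the $y_i$ in all but
$\frac12\sum|Z_\sigma|$ positions. Each of these positions costs at most $2m$.
\end{proof}

\begin{lemma}\label{lem:cl}
For all $g\in[G,G]$ we have $\cl(g)\le C\|g\|$.
\end{lemma}
\begin{proof}
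Let $r=\|g\|$. Since $xsx^{-1}=[x,s]s$, and conjugates of commutators are commutators, $g$ is a
product of at most $r$ commutators and a word $h$ of length at most $r$. The vector of exponent
sums of $h$ lies in the kernel of $\Z^S\to G/[G,G]$. Fix, once and for all, words whose exponent
vectors form a basis of this kernel. They represent elements of $[G,G]$. Some product $h'$ of
$O(r)$ of these words and their inverses has the same exponent vector as $h$, and $\cl(h')=O(r)$.
The word $h^{-1}h'$ has length $O(r)$ and zero exponent sums, so its letters can be cancelled in
pairs, at the price of one commutator per pair.
\end{proof}

\subsection{Quasimorphisms}

A function $f:G\to\R$ is a {\em quasimorphism} if its {\em defect}
$D(f)=\sup_{g,h}|f(gh)-f(g)-f(h)|$ is finite, and is {\em homogeneous} if $f(g^j)=jf(g)$ for all
$j\in\Z$. The homogenization $\bar f(g)=\lim_j f(g^j)/j$ is a homogeneous quasimorphism with
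$|\bar f-f|\le D(f)$ and $D(\bar f)\le2D(f)$; see \cite{Cal_scl}, Lem.~2.21 and 2.58. We need only
the easy half of Bavard duality \cite{Bavard}: for $\phi$ homogeneous and $g\in[G,G]$,
\begin{equation}\label{eq:bavard}
\phi(g)\le 2D(\phi)\,\scl(g).
\end{equation}

\subsection{Counting quasimorphisms}

Let $G$ act by isometries on a geodesic space $(Y,d)$ with $\delta$-slim triangles and basepoint
$p$. Paths in $Y$ are oriented and piecewise geodesic. The Gromov product is
$(x\cdot y)_z=\frac12(d(z,x)+d(z,y)-d(x,y))$.

\begin{definition}
Let $W\ge1$ and $\ell\ge2W$, and let $\Sigma$ be a set of paths of length at least $\ell$. For a
path $\gamma$, let $n_\Sigma(\gamma)$ be the largest number of nonoverlapping subpaths of $\gamma$
which are, as oriented paths, $G$-translates of members of $\Sigma$. Put
$$\cost(\gamma)=\length(\gamma)-Wn_\Sigma(\gamma),$$
and let $\rho(x,y)$ be the infimal cost of a path from $x$ to $y$. Such a path is {\em efficient}
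if its cost is at most $\rho(x,y)+1$.
\end{definition}

\begin{lemma}\label{lem:counting}
There are constants $K_0$ and $E$, depending only on $\delta$ and $W$, such that
\begin{enumerate}
\item every subpath of an efficient path is within Hausdorff distance $K_0$ of any geodesic with
the same endpoints; and
\item there is a homogeneous quasimorphism $\phi$ with $D(\phi)\le1$ such that
$$|\phi(h)|\le \frac{d(q,hq)}{\ell}\quad\text{and}\quad
\phi(h)\ge\frac{\rho(hp,p)-\rho(p,hp)}{6E}-\frac12$$
for all $h\in G$ and $q\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $(1-W/\ell)\length\le\cost\le\length$, and so $(1-W/\ell)d\le\rho\le d$. Cutting a path
destroys at most one of the counted subpaths, so
\begin{equation}\label{eq:cut}
0\le\cost(\gamma_1)+\cost(\gamma_2)-\cost(\gamma_1\gamma_2)\le W.
\end{equation}
In particular $\rho$ satisfies the triangle inequality.

Suppose $\gamma_1\gamma_2\gamma_3$ is efficient, and compare it with the path in which $\gamma_2$
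is replaced by a geodesic $\beta$. By \eqref{eq:cut}, $\cost(\gamma_2)\le\length(\beta)+2W+1$, and
therefore $\length(\gamma_2)\le2\,\length(\beta)+4W+2$. So efficient paths are uniform
quasigeodesics, and (1) is the Morse lemma (\cite{BH}, Thm.~III.H.1.7).

Let $o$ be within $\delta$ of a geodesic $[x,y]$. Cut an efficient path from $x$ to $y$ at a point
within $K_0+\delta$ of $o$. Then \eqref{eq:cut} gives
$$0\le\rho(x,o)+\rho(o,y)-\rho(x,y)\le E:=W+1+2(K_0+\delta).$$
So the antisymmetric $G$-invariant function $\psi(x,y)=\rho(y,x)-\rho(x,y)$ satisfies
$|\psi(x,o)+\psi(o,y)-\psi(x,y)|\le E$. Every triangle $xyz$ has a point $o$ within $\delta$ of
all three sides, whence $|\psi(x,y)+\psi(y,z)+\psi(z,x)|\le3E$. Thus $f(h)=\psi(p,hp)$ has defect
at most $3E$. Since $|\psi|\le Wd/\ell$,
$$|\bar f(h)|\le\frac W\ell\lim_{j\to\infty}\frac{d(p,h^jp)}j\le\frac W\ell\,d(q,hq).$$
Take $\phi=\bar f/(6E)$.
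\end{proof}

\section{Hyperbolic groups and random words}\label{sec:words}

\subsection{Hyperbolic groups}

Write $G_n$ for the set of elements of word length $n$.

\begin{theorem}\label{thm:standard}
Let $G$ be a nonelementary hyperbolic group.
\begin{enumerate}
\item {\rm(Coornaert \cite{Coornaert}, Thm.~7.2.)} There are $\lambda>1$ and $A\ge1$ with
$\lambda^n\le|G_n|\le A\lambda^n$ for all $n$.
\item {\rm(Cannon \cite{Cannon}.)} There is a finite directed graph $X$, with an initial vertex
and with edges labeled by $S$, such that for every $n$, multiplying labels is a bijection from the
paths of length $n$ starting at the initial vertex to $G_n$.
\item {\rm(See Gou\"ezel \cite{Gouezel}, Lem.~2.4.)} There is $b$ such that for all $u,v\in G$
some $f$ with $|f|\le b$ satisfies $|ufv|\ge|u|+|v|$.
\end{enumerate}
\end{theorem}

Coornaert states (1) for balls. The lower bound for spheres follows from
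$|G_{m+n}|\le|G_m||G_n|$. In (2) we may assume that every vertex can be reached from the initial
one. We call the geodesic word provided by (2) the {\em combing word} of an element. In (3) we
choose one $f$ for each pair, and write $u\star v=ufv$.

\begin{lemma}[splicing]\label{lem:splice}
On any geodesic from $\id$ to $u\star v$, the vertex at distance $|u|$ from $\id$ is within $O(1)$
of $u$. The map $(u,v)\mapsto u\star v$ is $O(1)$-to-one on $G_m\times G$, uniformly in $m$.
\end{lemma}
\begin{proof}
The Gromov product of $\id$ and $u\star v$ at $u$ is at most $b/2$. So $u$ is a bounded distance
from the geodesic, and hence from the stated vertex. Given $m$ and $u\star v$ there are thus
$O(1)$ possibilities for $u$ and $f$, and these determine $v$.
\end{proof}

\subsection{Two kinds of random word}

We consider two models for a random word of length $n$ in $S$.
\begin{itemize}
\item {\bf Geodesics.} $G$ is nonelementary hyperbolic, and the word is the combing word of a
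uniformly random element of $G_n$. Here $Y$ is the Cayley graph and $p=\id$.
\item {\bf Walks.} $G$ is finitely generated, and the letters are independent with a common law
$\mu$ which is symmetric and finitely supported. We choose $S$ to contain the support of $\mu$
(which need not generate $G$), and put $A=1$.
\end{itemize}
In either model $g$ denotes the value of the word in $G$, and $P_n$ the law of $g$. Note that
$P_n$ is invariant under inversion.

\begin{lemma}[cutting]\label{lem:cutting}
Cut the random word into $k$ consecutive blocks of prescribed lengths $n_1,\dots,n_k$, with values
$u_1,\dots,u_k\in G$. The law of $(u_1,\dots,u_k)$ is at most $A^k$ times the product measure
$P_{n_1}\times\dots\times P_{n_k}$.
\end{lemma}
\begin{proof}
For walks there is equality. For geodesics $u_i\in G_{n_i}$, and each tuple has probability at
most $1/|G_n|\le\lambda^{-n}\le\prod_i(A/|G_{n_i}|)$.
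\end{proof}

We use this together with a union bound. Suppose that each of $k$ events has probability at most
$\eta\le1$, conditional on any outcome of the preceding ones. Summing over subsets of the events
gives
\begin{equation}\label{eq:tail}
\Pr(\text{at least $t$ of the events occur})\le2^k\eta^t.
\end{equation}

\subsection{Homology}

A crude bound is enough to let us condition on $[G,G]$. It replaces the local limit theorem, in
the style of Sharp \cite{Sharp}, which is used in \cite{CM}.

\begin{lemma}\label{lem:homology}
For walks with $n$ even, $\Pr(g\in[G,G])\ge n^{-|S|}$. For geodesics, at least
$c\lambda^nn^{-|S|}$ elements of $[G,G]$ have length within $2b+1$ of $n$.
\end{lemma}
\begin{proof}
Let $m=\lfloor n/2\rfloor$, and let $u,v$ be independent with law $P_m$. The images of $u$ and
$v^{-1}$ in $G/[G,G]$ are independent, have the same law, and take at most $(m+1)^{|S|}$ values.
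By Cauchy--Schwarz they agree with probability at least $n^{-|S|}$. That is,
$\Pr(uv\in[G,G])\ge n^{-|S|}$, which settles the case of walks.

For geodesics, send each pair $(u,v)\in G_m\times G_m$ with $uv\in[G,G]$ to
$(u\star v)f^{-1}=ufvf^{-1}$. This element lies in $[G,G]$ and has length within $2b+1$ of $n$.
The map is $O(1)$-to-one by Lemma~\ref{lem:splice}.
\end{proof}

\subsection{Nondegenerate random walks}

For $x\in G$, let $\Stab_K(x)$ be the set of elements of $G$ which move both $p$ and $xp$ a
distance at most $K$.

\begin{definition}\label{def:nondegenerate}
In the walk model, let $G$ act by isometries on a $\delta$-hyperbolic geodesic space $Y$. The
triple $(G,\mu,Y)$ is {\em weakly nondegenerate} if there are $a,C>0$ such that, for $x$ with law
$P_m$, the following hold.
\begin{enumerate}
\item {\bf (linear progress)} $\Pr(d(p,xp)<am)\le Ce^{-am}$ for all $m$.
\item {\bf (exponential decay)} $\Pr((q\cdot xp)_p\ge t)\le Ce^{-at}$ for all $m$, all $t\ge0$ and
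all $q\in Y$.
\item {\bf (small stabilizers)} For each $K$ there is $N$ with $\Pr(|\Stab_K(x)|>N)\to0$ as
$m\to\infty$.
\end{enumerate}
\end{definition}

\begin{remark}
A triple which is nondegenerate in the sense of \cite{CM} is weakly nondegenerate. Their axioms of
positive drift and linear progress give (1). Their axiom on shadows gives (2), since a point $z$
with $(q\cdot z)_p\ge t$ lies in the shadow of the ball of radius $O(\delta)$ about the point of
$[p,q]$ at distance $t$ from $p$. Their acylindricity axiom bounds $|\Stab_K(x)|$ whenever
$d(p,xp)$ is large, and together with (1) this gives (3).
\end{remark}

The lower bound uses only Lemma~\ref{lem:cutting}, the symmetry of $P_m$, and the next lemma.

\begin{lemma}\label{lem:properties}
For geodesics, and for weakly nondegenerate walks, there are $\epsilon,B>0$ with the following
properties.
\begin{enumerate}
\item For $m$ large, $x$ with law $P_m$ and any $q\in Y$, we have
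$\Pr(d(q,xp)\le\epsilon m)\le e^{-\epsilon m}$.
\item Condition {\rm(3)} of Definition~\ref{def:nondegenerate} holds.
\item Cut the random word into $k$ blocks as in Lemma~\ref{lem:cutting}, and put
$p_i=u_1\cdots u_ip$. With probability at least $1-e^{-k}$,
$$\sum_{i=1}^kd(p_{i-1},p_i)\le d(p_0,p_k)+Bk.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For geodesics, a ball of radius $\epsilon m$ contains $O(\lambda^{\epsilon m})$ vertices, which
gives (1) for small $\epsilon$. Items (2) and (3) are clear.

For walks, (2) is a hypothesis. If $d(q,xp)\le am/2$, then either $d(p,xp)<am$ or
$(q\cdot xp)_p\ge d(p,xp)-d(q,xp)\ge am/2$. Both events are exponentially unlikely in $m$, which
gives (1). For (3), note that
$$\sum_{i=1}^kd(p_{i-1},p_i)-d(p_0,p_k)=2\sum_{i=1}^{k-1}\xi_i,\qquad
\xi_i=(p_0\cdot p_{i+1})_{p_i}=(u_i^{-1}\cdots u_1^{-1}p\cdot u_{i+1}p)_p.$$
By exponential decay, the expectation of $e^{a\xi_i/2}$ given $u_1,\dots,u_i$ is at most a
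constant $C\ge1$. By Markov's inequality (3) fails with probability at most $C^ke^{-aBk/4}$, and we
take $B$ large.
\end{proof}

\section{Upper bounds}\label{sec:upper}

This section applies to geodesics and to all walks; no action is needed. The {\em halves} $u,v$ of
a word of length $n$ are the values of its first $\lfloor n/2\rfloor$ letters and of its remaining
letters.

\subsection{Comparing the halves}

\begin{lemma}\label{lem:second_moment}
There is an integer $m_0\ge1$ with the following property. Let $m$ be a positive multiple of
$m_0$, let $2km\le n$, and let $x_1,\dots,x_k,y_1,\dots,y_k$ be the first $2k$ blocks of length
$m$ in the random word. Then, in the notation of Lemma~\ref{lem:rearrange},
$\Ex Z_\sigma^2\le Ck$, with $C$ independent of $m,k,n,\sigma$.
\end{lemma}
\begin{proof}
For walks, $Z_\sigma$ is a sum of $k$ independent variables with mean zero, each bounded by $1$.

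For geodesics, let $M$ be the adjacency matrix of $X$ and put $T=M/\lambda$. Since every vertex is
reachable, Theorem~\ref{thm:standard} shows that the powers of $T$ are bounded. So its eigenvalues
have modulus at most $1$, and those of modulus $1$ have no nontrivial Jordan blocks. By the
Perron--Frobenius theorem the latter are roots of unity. Hence there are $m_0$, a matrix $\Pi$ and
$\theta\in(0,1)$ such that
$$T^{jm_0}=\Pi+O(\theta^j)\quad\text{for all }j\ge0.$$

Let $\lambda^mQ$ be the matrix which counts paths labeled $\sigma$. Then $0\le Q\le T^m$
entrywise, so $Q$ is bounded. Let $I_i$ be the indicator of the event that the $i$th block is
$\sigma$. For $1\le i<j\le2k$, counting paths gives
$$\Ex I_iI_j=\frac{\lambda^n}{|G_n|}\;
\mathbf e\,T^{(i-1)m}\,Q\,T^{(j-i-1)m}\,Q\,T^{(2k-j)m}\,\mathbf z,$$
where $\mathbf e$ is the row vector of the initial vertex, and $\mathbf z$ is $T^{n-2km}$ applied
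to the column of ones. Replace the three displayed powers of $T$ by $\Pi$. We obtain
$$\Ex I_iI_j=\kappa+O(\theta^{i-1}+\theta^{j-i-1}+\theta^{2k-j}),$$
where $\kappa=O(1)$ {\em does not depend on $i$ or $j$}. The error terms sum to $O(k)$ over all
pairs. Now $Z_\sigma=\sum s_iI_i$, where $s_i=1$ for $i\le k$ and $s_i=-1$ for $i>k$. Since
$\sum_{i\ne j}s_is_j=-2k$, we get $\Ex Z_\sigma^2\le2k-2k\kappa+O(k)=O(k)$.
\end{proof}

\begin{lemma}\label{lem:halves}
The halves of the random word satisfy $\Pr(\Delta(u,v)>Cn/\log n)=O(n^{-1/4})$ for some $C$.
\end{lemma}
\begin{proof}
Let $m$ be the largest multiple of $m_0$ with $|S|^m\le n^{1/8}$, and let
$k=\lfloor n/2m\rfloor$. Then $m$ has order $\log n$ and $k$ has order $n/\log n$. We have
$\Delta(u,x_1\cdots x_k)\le m$ and $\Delta(v,y_1\cdots y_k)\le3m$, so by
Lemma~\ref{lem:rearrange},
$$\Delta(u,v)\le4m+k+m\sum_\sigma|Z_\sigma|.$$
By Lemma~\ref{lem:second_moment} the last term has expectation $O(mn^{1/8}\sqrt k)$. So it exceeds
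$k$ with probability $O(mn^{1/8}/\sqrt k)=O(n^{-1/4})$.
\end{proof}

\subsection{Inverting the second half}

\begin{lemma}[inversion]\label{lem:inversion}
We have $\Pr(\|g\|>Cn/\log n)=O(n^{-1/4})$ for some $C$.
\end{lemma}
\begin{proof}
Observe that $\|g\|=\|uv\|=\Delta(u,v^{-1})$. For walks, $(u,v^{-1})$ has the same law as $(u,v)$,
and we are done by Lemma~\ref{lem:halves}.

For geodesics, put $g'=u\star v^{-1}$, so that $n\le|g'|\le n+b$. Let $u',v'$ be the halves of the
combing word of $g'$. By Lemma~\ref{lem:splice}, $u'=uh$ with $|h|=O(1)$, and then
$v'=h^{-1}fv^{-1}$. Therefore
$$\|g\|=\Delta(u,v^{-1})\le\Delta(u',v')+O(1).$$
By Lemma~\ref{lem:halves}, only $O(\lambda^nn^{-1/4})$ elements $g'$ of $G_n\cup\dots\cup G_{n+b}$
have $\Delta(u',v')>Cn/\log n$. By Lemma~\ref{lem:splice}, each of them arises from $O(1)$
elements $g\in G_n$.
\end{proof}

\subsection{Improving the probability}

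\begin{proposition}\label{prop:upper}
We have $\Pr(\|g\|>Cn/\log n)=O(e^{-2\sqrt n})$ for some $C$.
\end{proposition}
\begin{proof}
Cut the word into $k=\lfloor\sqrt n\rfloor$ blocks with lengths $n_i$ between $\sqrt n/2$ and
$2\sqrt n$. Call the $i$th block {\em heavy} if $\|u_i\|>Cn_i/\log n_i$, with $C$ as in
Lemma~\ref{lem:inversion}. Under $P_{n_i}$ this has probability at most $n^{-1/9}$. Put
$t=C'k/\log n$. By Lemma~\ref{lem:cutting} and \eqref{eq:tail}, there are at least $t$ heavy
blocks with probability at most
$$(2A)^kn^{-t/9}=(2Ae^{-C'/9})^k\le e^{-2k},$$
if the constant $C'$ is large. If there are fewer, then
$$\|g\|\le\sum_i\|u_i\|\le\frac{Cn}{\log(\sqrt n/2)}+2t\sqrt n=O(n/\log n).\qedhere$$
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section applies to geodesics and to weakly nondegenerate walks. With $\epsilon$ and $B$ from
Lemma~\ref{lem:properties}, put
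$$W=8B+2,\qquad K=2K_0+2\delta,\qquad R=\lceil4\epsilon^{-1}\log n\rceil,$$
where $K_0=K_0(\delta,W)$ comes from Lemma~\ref{lem:counting}. Only $R$ depends on $n$. For each
$w\in G$ fix a geodesic $\alpha_w$ from $p$ to $wp$.

\subsection{Matching with a fixed geodesic}

\begin{definition}
A pair $(x,y)\in G\times G$ is {\em bad for $w$} if $d(p,xp)\le\epsilon R$, or if some
$G$-translate of the triple $(p,xp,xyp)$ lies in the $K$-neighborhood of $\alpha_w$.
\end{definition}

\begin{lemma}\label{lem:matching}
There is a sequence $\eta_n\to0$ with the following property. If $|w|\le n$, and $x,y$ are
independent with laws $P_m,P_{m'}$ where $m,m'\ge R$, then $(x,y)$ is bad for $w$ with probability
at most $\eta_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:properties} there is a constant $N$ such that, with probability tending to $1$,
we have $d(p,xp)>\epsilon R$ and $|\Stab_{2K+2}(x)|\le N$. Fix such an $x$.

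The $K$-neighborhood $U$ of $\alpha_w$ is covered by $O(n)$ balls of radius $K+1$. If $hp,h'p$ lie
in a common ball, and so do $hxp,h'xp$, then $h^{-1}h'\in\Stab_{2K+2}(x)$. So only $O(n^2)$
elements $h$ take both $p$ and $xp$ into $U$. For each of them, $hxyp\in U$ forces $yp$ into one
of $O(n)$ given balls of radius $K+1\le\epsilon R$. By Lemma~\ref{lem:properties}(1), the total
probability is $O(n^3e^{-\epsilon R})=O(1/n)$.
\end{proof}

\subsection{The quasimorphism}

\begin{proposition}\label{prop:lower}
There is $c>0$ such that, with probability $1-O(e^{-cn/\log n})$, some homogeneous quasimorphism
$\phi$ satisfies $\phi(g)\ge cn/\log n$, $D(\phi)\le1$, and $|\phi(h)|\le d(q,hq)/\log n$ for all
$h\in G$ and $q\in Y$.
\end{proposition}
\begin{proof}
Let $k=\lfloor n/4R\rfloor$, which has order $n/\log n$. Cut the word into $4k$ blocks of
prescribed lengths at least $R$, with values $u_1,\dots,u_{4k}$. Put $g_i=u_1\cdots u_i$ and
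$p_i=g_ip$, and let $\gamma$ be a piecewise geodesic through $p_0,\dots,p_{4k}$. By
Lemma~\ref{lem:properties}(3), with probability at least $1-e^{-4k}$,
\begin{equation}\label{eq:length}
\length(\gamma)\le d(p,gp)+4Bk.
\end{equation}
For each of the $k$ indices $i=2,6,\dots,4k-2$, let $\sigma_i$ be the part of $\gamma$ from
$p_{i-2}$ to $p_{i+2}$. Call $i$ {\em good} if
\begin{enumerate}
\item[(a)] $(u_{i+1},u_{i+2})$ is not bad for $g_i=u_1\cdots u_i$; and
\item[(b)] $(u_i^{-1},u_{i-1}^{-1})$ is not bad for $g^{-1}g_i=u_{4k}^{-1}\cdots u_{i+1}^{-1}$.
\end{enumerate}

\smallskip
{\em At least half of the indices are good.} Suppose first that the blocks are independent. The
blocks $u_1,\dots,u_i$ decide (a) for all smaller indices, and given these blocks, (a) fails at
$i$ with probability at most $\eta_n$, by Lemma~\ref{lem:matching}. By \eqref{eq:tail}, (a) fails
at $k/4$ or more indices with probability at most $2^k\eta_n^{k/4}$. The same bound holds for (b),
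which is (a) for the sequence $u_{4k}^{-1},\dots,u_1^{-1}$. So by Lemma~\ref{lem:cutting}, the
true probability that fewer than $k/2$ indices are good is at most
$$2\,(2A^4\eta_n^{1/4})^k\le e^{-k}.$$

Assume from now on that \eqref{eq:length} holds and that at least $k/2$ indices are good. Let
$\Sigma=\{\sigma_i:i\text{ good}\}$. By (a), these paths have length at least $\ell:=\epsilon R$,
and $\ell\ge\max(\log n,2W)$. Let $\rho$ and $\phi$ be as in Lemma~\ref{lem:counting}.

\smallskip
{\em Going forwards is cheap.} Since $n_\Sigma(\gamma)\ge k/2$,
$$\rho(p,gp)\le\cost(\gamma)\le d(p,gp)+4Bk-Wk/2=d(p,gp)-k.$$

{\em Going backwards is not.} Let $\beta$ be an efficient path from $gp$ to $p$. We claim that
$n_\Sigma(\beta)=0$. Otherwise $\beta$ passes through $hp_{i-2},\dots,hp_{i+2}$ in this order, for
some $h\in G$ and some good $i$. Consider the geodesics $\alpha^-=\alpha_{g_i}$ from $p$ to $p_i$
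and $\alpha^+=g\alpha_{g^{-1}g_i}$ from $gp$ to $p_i$. The point $z=hp_i$ is within $K_0$ of a
geodesic $[p,gp]$, and so within $K_0+\delta$ of $\alpha^-$ or of $\alpha^+$.

In the first case, $[z,p]$ lies within $K_0+2\delta$ of $\alpha^-$, by slimness. Hence the part of
$\beta$ from $z$ to $p$ lies within $K$ of $\alpha^-$. This part contains $hp_i,hp_{i+1},hp_{i+2}$,
contrary to (a). In the second case, for the same reason, the part of $\beta$ from $gp$ to $z$
lies within $K$ of $\alpha^+$. This part contains $hp_i,hp_{i-1},hp_{i-2}$, contrary to (b). The
claim follows, and therefore
$$\rho(gp,p)\ge\cost(\beta)-1=\length(\beta)-1\ge d(p,gp)-1.$$

Lemma~\ref{lem:counting}(2) now gives $\phi(g)\ge(k-1)/(6E)-1/2\ge cn/\log n$, together with the
other two properties.
\end{proof}

\section{$\scl$ of random geodesics and random walks}\label{sec:main}

\subsection{The main theorems}

It remains to condition on the commutator subgroup.

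\begin{theorem}[Random geodesic theorem]\label{thm:geodesic}
For a nonelementary hyperbolic group $G$ with finite generating set $S$ there are positive
constants $C_1,C_2,C_3$ with the following property. If $g$ is chosen uniformly among the elements
of $[G,G]$ whose word length is within $C_1$ of $n$, then
$$\Pr\bigl(C_2n/\log n\le \scl(g)\le \cl(g)\le C_3n/\log n\bigr)=1-O(e^{-\sqrt n}).$$
\end{theorem}
\begin{proof}
We may replace $S$ by $S\cup S^{-1}$. Take $C_1=2b+1$. The conclusions of
Propositions~\ref{prop:upper} and \ref{prop:lower} hold for all but $O(\lambda^ne^{-2\sqrt n})$ of
the elements with length within $C_1$ of $n$. By Lemma~\ref{lem:homology}, the exceptions make up
a proportion $O(n^{|S|}e^{-2\sqrt n})$ of those in $[G,G]$. For every other such element,
Lemma~\ref{lem:cl} gives the upper bound and \eqref{eq:bavard} gives the lower bound.
\end{proof}

\begin{theorem}[Random walk theorem]\label{thm:walk}
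Suppose $(G,\mu,Y)$ is weakly nondegenerate, and let $g$ be the position of the walk after $n$
steps. There is $c>0$ such that, with probability $1-O(e^{-cn/\log n})$, some homogeneous
quasimorphism $\phi$ on $G$ satisfies
\begin{enumerate}
\item $\phi(g)\ge cn/\log n$;
\item $D(\phi)\le 1$;
\item $|\phi(h)|\le d(q,hq)/\log n$ for all $h\in G$ and $q\in Y$.
\end{enumerate}
There is also $C>1$ such that, for $n$ even and $g$ conditioned to lie in $[G,G]$,
$$\Pr\bigl(C^{-1}n/\log n\le \scl(g)\le \cl(g)\le Cn/\log n\bigr)=1-O(e^{-\sqrt n}).$$
\end{theorem}
\begin{proof}
The first assertion is Proposition~\ref{prop:lower}. By Lemma~\ref{lem:homology}, conditioning
multiplies the probabilities of failure in Propositions~\ref{prop:upper} and \ref{prop:lower} by
at most $n^{|S|}$. Apply Lemma~\ref{lem:cl} and \eqref{eq:bavard} as before.
\end{proof}

\begin{remark}
The word ``nonelementary'' is implicit in the statement in \cite{CM}, and is necessary, since
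$\scl$ vanishes on virtually cyclic groups. The constant $c$ in Theorem~\ref{thm:walk} has to
depend on $\mu$, as one sees by making the walk lazy. The upper bound in that theorem holds for
every symmetric finitely supported walk on every finitely generated group.
\end{remark}

\subsection{WPD actions and $\Out(F_r)$}

A loxodromic element $f\in G$ is {\em WPD} \cite{BFuj} if for every $K$ the set $\Stab_K(f^j)$ is
finite for some $j$. The following application, unlike the theorems above, relies on later work
about random walks.

\begin{corollary}\label{cor:wpd}
Let a finitely generated group $G$ act by isometries on a separable hyperbolic geodesic space $Y$,
and let $\mu$ be symmetric and finitely supported. Suppose that the subgroup generated by the
support of $\mu$ contains two independent loxodromics and an element which is WPD in $G$. Then the
conclusions of Theorem~\ref{thm:walk} hold. Moreover, with probability $1-O(e^{-cn/\log n})$, any
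expression of $g$ as a product of elements with bounded orbits has at least $cn/\log n$ factors.
\end{corollary}
\begin{proof}
Conditions (1) and (2) of Definition~\ref{def:nondegenerate} hold for every finitely supported
measure whose support generates a semigroup with two independent loxodromics; see Maher
\cite{Maher_exp} and Maher--Tiozzo \cite{MT_weak}. When this semigroup also contains a WPD
element, condition (3) is the asymptotic acylindricality theorem of Maher--Tiozzo \cite{MT_WPD}.
So Theorem~\ref{thm:walk} applies. By homogeneity and item (3) of that theorem, $\phi$ vanishes on
elements with bounded orbits. Hence it is at most $t$ on a product of $t$ of them.
\end{proof}

For $r\ge3$ the complex of free factors of $F_r$ is hyperbolic, and fully irreducible elements of
$\Out(F_r)$ act on it as WPD loxodromics \cite{BFei}. So $\scl$ has order $n/\log n$ along any
symmetric finitely supported walk on $\Out(F_r)$ whose support generates a subgroup with two
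independent fully irreducible elements.

\end{document}
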